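\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref,fullpage}

\newcommand{\Glo}{\mathrm{Glo}}
\newcommand{\Orb}{\mathrm{Orb}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spgl}{\Sp_{gl}}
\newcommand{\Spc}{\mathcal{S}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\fin}{\mathrm{fin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Rfin}{R_{\fin}}
\newcommand{\RepO}{\mathrm{RepOrbSp}^f}
\newcommand{\AllO}{\mathrm{OrbSp}^f}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\hq}{/\!\!/}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Ind}{Ind}
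\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator*{\laxlimdag}{laxlim^\dagger}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{Step}{Step}

\title{Orbispectra via partially lax limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We embed Pardon's two categories of finite orbispectra into a limit and a partially lax limit of $\infty$-categories of $G$-spectra. This proves his conjecture that representable orbispectra are the spectra parametrized by the universal orbispace. It also shows that orbispectra with arbitrary maps form a full subcategory of the global stable homotopy category. Finally, we characterize his duality involution by a universal property. The characterization makes no use of vector bundles, and it extends the duality to orbispaces whose isotropy groups are arbitrary compact Lie groups.
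\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The isotropy groups of an orbifold act nontrivially on its tangent bundle. A stable homotopy theory in which orbifolds satisfy Atiyah duality must therefore allow desuspension by vector bundles with nontrivial isotropy representations. Pardon~\cite{Par23} built such a theory by hand and used it to prove a Pontryagin--Thom theorem for derived orbifold bordism. These bordism groups are where the virtual fundamental classes of symplectic topology live, see for example~\cite{AB24}.

In this paper we determine how Pardon's theory is related to equivariant and global homotopy theory. Our tool is the idea of Linskens, Nardin and Pol~\cite{LNP} that a global spectrum is a family of $G$-spectra which is strictly compatible with injective homomorphisms and laxly compatible with all others. We first recall the questions that Pardon left open, and then state our answers.

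\subsection*{Finite orbispectra}
A finite orbispectrum is a formal desuspension $(X,A)^{-\xi}$ of a finite orbi-CW-pair, with finite isotropy groups, by a vector bundle. These are the objects of two homotopy categories. In $\RepO$ the morphisms are built from representable maps, that is, maps which are injective on isotropy groups. In $\AllO$ all maps are allowed. The first category has a contravariant involution $D$ which extends Spanier--Whitehead duality. The introduction of~\cite{Par23} raises the following problems.
\begin{enumerate}
\item It is conjectured in \S1.4 that the Ind-completion of an $\infty$-categorical refinement of $\RepO$ is the category of parametrized spectra over the terminal orbispace for representable maps. It is also left unproved that $\RepO$ is triangulated.
\item A functor from $\AllO$ to global spectra is anticipated in \S1.4, and it is left open whether it should be fully faithful.
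\item No universal property of $D$ is known, and the obvious candidate fails, see \S1.5 and Example 1.8.
\item Compact Lie isotropy groups are excluded, because the whole construction rests on the existence of enough vector bundles~\cite{Par22}, which fails for them.
\end{enumerate}
We settle the first three problems. In the setting of the fourth we construct the category and its duality.

\subsection*{Orbispectra as a limit}
Let $\Glo$ be the global orbit $\infty$-category of compact Lie groups and let $\Orb$ be its wide subcategory of injective homomorphisms. The assignment $G\mapsto\Sp_G$ is a functor on $\Glo^{\op}$. Extending it by limits gives an $\infty$-category $\Sp(Y)$ of genuine spectra parametrized by any global space $Y$. For Pardon's terminal orbispace, which we call $\Rfin$, this is the limit of $\Sp_G$ over finite groups and injective homomorphisms. The following result proves the conjecture in~(1).

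\begin{thm*}[\ref{thm-limit}]
There is a fully faithful functor
\[
\RepO\longrightarrow \mathrm{h}\,\Sp(\Rfin),\qquad \Sp(\Rfin)\simeq\lim_{G\in\Orb_{\fin}^{\op}}\Sp_G .
\]
Its essential image spans a stable subcategory whose Ind-completion is $\Sp(\Rfin)$. In particular $\RepO$ is triangulated.
\end{thm*}

\subsection*{Orbispectra as global spectra}
Allowing arbitrary maps of orbispaces corresponds to replacing the limit by the partially lax limit. This answers~(2).

\begin{thm*}[\ref{thm-global}]
There is a fully faithful functor $\AllO\to\mathrm{h}\,\Spgl$ into the global stable homotopy category. Its essential image is not closed under cofibres.
\end{thm*}

\subsection*{Duality}
From now on orbispaces may have compact Lie isotropy. For an orbispace $\CB$, inflation along the two projections defines an external product $\boxtimes\colon\Sp(\CB)\times\Sp(\CB)\to\Sp(\CB\times\CB)$. Let $\omega_\CB\in\Sp(\CB\times\CB)$ be the fibrewise suspension spectrum of the diagonal.

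\begin{thm*}[\ref{thm-duality} and \ref{thm-comparison}]
For every orbispace $\CB$ there is a contravariant involution $D$ on the compact objects of $\Sp(\CB)$, characterized by a natural equivalence
\[
\map(Y,DX)\simeq\map(X\boxtimes Y,\omega_\CB).
\]
For $\CB=\Rfin$ it restricts to Pardon's involution on $\RepO$.
\end{thm*}

This answers~(3). The candidate considered in~\cite{Par23} amounts to using the unit object in place of $\omega_{\Rfin}$. Taking for $\CB$ the terminal orbispace with compact Lie isotropy gives the category and the duality missing in~(4). Vector bundles could not have produced this category, as we show in Example~\ref{ex-gerbe}. We also obtain a duality for compact proper $\Gamma$-spectra over any Lie group $\Gamma$, and a homotopical description of a bordism group whose interpretation is noted as missing in~\cite[\S1.6]{Par23}. See Corollaries~\ref{cor-selfdual} and~\ref{cor-bordism}.

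\subsection*{The proof strategy for Theorems~\ref{thm-limit} and~\ref{thm-global}}
We prove the two theorems together.

\begin{Step}
We associate to a parametrized spectrum over $Y$ a Thom object in the limit, and one in the partially lax limit. The lax structure maps make the second construction functorial for non-representable maps.
\end{Step}

\begin{Step}
We compute the underlying $G$-spectra of these objects. They are Thom spectra over the $G$-space of representable maps into $Y$ in the first case, and of all maps into $Y$ in the second.
\end{Step}

\begin{Step}
An induction over the cells of the source reduces full faithfulness to the case of a single isotropy group. There it follows from Step 2 and the Pontryagin--Thom construction.
\end{Step}

\subsection*{The proof strategy for Theorem~\ref{thm-duality}}
A direct construction of $D$ on the limit would require a coherent system of Wirthm\"uller isomorphisms. We avoid this by using surjective homomorphisms, although they do not occur in the limit itself. They provide the external product, and with it a functor $D$ which is defined on all objects without any choices. It remains to compute $D$ on generators. This can be done one group at a time, where it is the Adams isomorphism.

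\subsection*{Related work}
Orbispaces and global spaces go back to Gepner--Henriques~\cite{GH}, and we use Rezk's treatment of representable maps~\cite{Rezk}. Juran~\cite{Juran} showed that global spectra define cohomology theories on orbifolds.

The limit over $\Orb$ was studied under the name of orbispectra by Cnossen~\cite{Cno}, who proved duality statements for representable maps with compact fibres. Our duality concerns the map $\CB\to\ast$, which is usually neither representable nor compact. Its shape is that of Costenoble--Waner duality~\cite{CW,MS}. Base change results like Proposition~\ref{prop-bc} appear in~\cite{Cno,CLL,GLP}. The adjunction between the limit and the partially lax limit was studied by Linskens~\cite{Lin}. Constructions related to our Thom objects appear in~\cite{GLP} and in the work of Brink--Lenz on global Thom spectra~\cite{BL}. For finite groups, a self-duality of the limit is also suggested by the symmetry of spans in the Mackey functor models, compare~\cite{Lenz}.

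Comparing a theory defined by vector bundles with a represented one by induction over cells is a method of L\"uck--Oliver~\cite{LO}. It is applied to proper stable cohomotopy in~\cite{DHLPS}. To our knowledge, neither of Pardon's categories had been identified with a subcategory of any of these models.

\subsection*{Future directions}
For compact Lie isotropy we construct the stable category and its duality, but we do not prove a Pontryagin--Thom theorem. We expect that $D$ sends any closed separated differentiable stack to the Thom spectrum of its negative tangent complex, even if the stack is not a global quotient.

\subsection*{Organization of the paper}
Part 1 contains the general constructions. Section~\ref{sec-param} treats parametrized spectra and Section~\ref{sec-thom} treats Thom objects. Part 2 contains the main results. We recall Pardon's categories and define the comparison functors in Section~\ref{sec-finite}, and we prove that they are fully faithful in Section~\ref{sec-ff}. We construct the duality in Section~\ref{sec-duality} and compare it with Pardon's in Section~\ref{sec-comparison}.

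\part{Parametrized spectra and Thom objects}

In this part all isotropy groups are allowed to be compact Lie groups. We write $\map$ for mapping spectra, $\one$ for monoidal units and $F^\vee$ for the dual of a dualizable object $F$.

\section{Spectra parametrized by global spaces}\label{sec-param}

In this section we fix notation and establish base change for representable maps.

The objects of $\Glo$ are the compact Lie groups, and $\Glo(H,G)$ is the space of homotopy orbits of the conjugation action on $\Hom(H,G)$. A \emph{global space} is a presheaf on $\Glo$. We write $\Spc_{gl}$ for their $\infty$-category and $\BB G$ for the presheaf represented by $G$. The \emph{lax limit} of a diagram of $\infty$-categories is the $\infty$-category of sections of the associated cocartesian fibration. For diagrams on $\Glo^{\op}$, the \emph{partially lax limit} $\laxlimdag$ consists of the sections which send injective homomorphisms to cocartesian edges.

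\begin{theorem}[{\cite[6.13, 6.16, 6.17, 10.5, 10.6, 11.10]{LNP}}]\label{thm-LNP}
The surjective and the injective homomorphisms form an orthogonal factorization system on $\Glo$. The symmetric monoidal $\infty$-categories of $G$-spaces and of $G$-spectra, with their restriction-inflation functors, form diagrams $\Spc_\bullet$ and $\Sp_\bullet$ on $\Glo^{\op}$. The functors $\Sigma^\infty_+$ form a natural transformation between them. There are equivalences
\[
\Spc_{gl}\simeq\laxlimdag\Spc_\bullet\qquad\text{and}\qquad\Spgl\simeq\laxlimdag\Sp_\bullet ,
\]
where $\Spgl$ is Schwede's $\infty$-category of global spectra~\cite{Sch}. The first equivalence restricts a presheaf along the functors $\Orb_{/G}\to\Glo$, where $\Orb_{/G}$ is the orbit category of $G$.
\end{theorem}

\begin{definition}
A map $T\to Y$ of global spaces is \emph{representable} if $T(G/N)\to T(G)\times_{Y(G)}Y(G/N)$ is an equivalence for every closed normal subgroup $N$ of every compact Lie group $G$. Let $i\colon\Orb\to\Glo$ be the inclusion. An \emph{orbispace} is a global space of the form $i_!X$, where $i_!$ is left Kan extension of presheaves.
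\end{definition}

We use the following standard consequences of the factorization system, see~\cite{Rezk}.
\begin{itemize}
\item[(O1)] We have $(i_!X)(G)\simeq\coprod_N X(G/N)$, where $N$ runs over the closed normal subgroups of $G$. In particular the diagonal of an orbispace is representable.
\item[(O2)] Put $R=i_!(\ast)$. The functor $i_!$ identifies presheaves on $\Orb$ with representable maps to $R$. Every orbispace has a unique representable map to $R$, which we always call $p$.
\item[(O3)] Representable maps are stable under composition and base change. Those with target $\BB G$ are the maps $M\hq G\to\BB G$ for $G$-spaces $M$, and base change along $\BB\alpha$ corresponds to $\alpha^*$.
\end{itemize}
For a global space $Y$ we put $RY=i_!i^*Y$ and write $e\colon RY\to Y$ for the counit. Thus representable maps from an orbispace to $RY$ are the same as arbitrary maps to $Y$. We let $u\colon\Rfin\to R$ be the monomorphism corresponding to the presheaf on $\Orb$ which is a point on finite groups and empty on all others.

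\begin{definition}
For a global space $Y$ we define
\[
\Sp(Y)=\lim_{(\BB G\to Y)\in(\Glo_{/Y})^{\op}}\Sp_G .
\]
This is a presentably symmetric monoidal stable $\infty$-category, and $\Sp(-)$ sends colimits to limits. A map $f$ induces a symmetric monoidal functor $f^*$ with a right adjoint $f_*$.
\end{definition}

\begin{example}\label{ex-bases}
If $Y$ is an orbispace, then the limit may be taken over the representable maps $\BB G\to Y$ and injective homomorphisms. Hence $\Sp(R)\simeq\lim_{\Orb^{\op}}\Sp_G$, and $\Sp(\Rfin)$ is the corresponding limit over finite groups. Let $\Gamma$ be a Lie group and let $Y$ be the colimit of $\Gamma/H\mapsto\BB H$ over the orbits with compact isotropy. Then $\Sp(Y)$ is the $\infty$-category of proper $\Gamma$-spectra by~\cite[Theorem 12.11]{LNP}.
\end{example}

A vector bundle $\xi$ on $Y$ is a map to $\coprod_n\BB O(n)$. Pulling back the tautological representation spheres gives an invertible object $S^\xi\in\Sp(Y)$. By (O3), a representable map $T\to Y$ has a fibrewise suspension spectrum $\Sigma^\infty_+T\in\Sp(Y)$.

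\begin{proposition}\label{prop-bc}
Let $r\colon T\to Y$ be representable. Then $r^*$ has a left adjoint $r_!$, and $r_!\one\simeq\Sigma^\infty_+T$. The functor $r_!$ commutes with base change along arbitrary maps $Y'\to Y$ and satisfies the projection formula $r_!(F\otimes r^*F')\simeq r_!F\otimes F'$.
\end{proposition}

\begin{proof}
Suppose first that $Y=\BB G$ and $T=M\hq G$. Then $\Sp(T)$ is the limit of the $\Sp_H$ over the orbits $G/H\to M$. The functors in this diagram are restrictions to subgroups, so they preserve limits and colimits and commute with $\Omega^\infty$. Therefore $r^*$ has a left adjoint. Moreover $r_!$ commutes with $\Sigma^\infty_+$, where unstably $r_!$ is composition with $r$.

The $\infty$-category $\Sp(T)$ is generated under colimits and shifts by suspension spectra. Consider the base change map for a homomorphism $H\to G$, and the map in the projection formula. Both are transformations between functors which preserve colimits in each variable. On suspension spectra they are obtained by applying $\Sigma^\infty_+$ to the corresponding unstable maps, which are equivalences by the pasting law for pullbacks. So both are equivalences.

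In general, write $Y$ as a colimit of objects $\BB G$. Then $T$ is the colimit of the pullbacks. By~\cite[Corollary 4.7.4.18]{HA} the left adjoints just constructed assemble into a left adjoint $r_!$ which commutes with base change along each $\BB G\to Y$. These base changes are jointly conservative, so the remaining claims follow from the first case.
\end{proof}

\begin{corollary}\label{cor-generators}
Let $\CB$ be an orbispace. The objects $j_!\one$, for $j\colon\BB G\to\CB$ representable, are compact generators of $\Sp(\CB)$. Furthermore, the functor $u_!\colon\Sp(\Rfin)\to\Sp(R)$ is fully faithful.
\end{corollary}

\begin{proof}
The functors $j^*$ preserve colimits and are jointly conservative, and $\Sp_G$ is compactly generated by its orbits. This gives the first claim. Since $u$ is a monomorphism, base change gives $u^*u_!\simeq\id$.
\end{proof}

\section{Thom objects in the partially lax limit}\label{sec-thom}

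For an orbispace $Y$ and $F\in\Sp(Y)$ we regard $p_!F\in\Sp(R)$ as the Thom object of $F$. It is functorial only for representable maps. In this section we construct a version which is functorial for all maps, and we compute its underlying $G$-spectra.

We identify $\Spgl$ with $\laxlimdag\Sp_\bullet$ and write $Z_G$ for the value of $Z$ at $G$. Colimits in $\Spgl$ are computed at each $G$ because all $\alpha^*$ preserve them. So are limits, because they are computed fibrewise in the lax limit and $\alpha^*$ preserves them for injective $\alpha$. Restricting a section to $\Orb^{\op}$ therefore defines a functor
\[
\UU\colon\Spgl\to\Sp(R)
\]
which preserves limits and colimits. We write $\LL$ for its left adjoint.

\begin{construction}
For a global space $Y$, let $\CL(Y)$ be the lax limit of $\Sp_\bullet$ over $(\Glo_{/Y})^{\op}$. It contains $\Sp(Y)$ as the full subcategory of cocartesian sections, and a global spectrum $Z$ restricts to an object $Z|_Y\in\CL(Y)$. For $F\in\Sp(Y)$ we define $\Th(Y,F)\in\Spgl$ by
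\[
\map(\Th(Y,F),Z)\simeq\map_{\CL(Y)}(F,Z|_Y).
\]
To see that it exists, let first $Y=\BB G$. A cocartesian section is the relative left Kan extension of its value at the initial object of $(\Glo_{/\BB G})^{\op}$. So the right hand side is $\map(F,Z_G)$, which is corepresentable. The functor $Y\mapsto\Glo_{/Y}$ preserves colimits, so $\CL(-)$ sends colimits to limits. Hence $\Th(Y,F)$ exists in general, and it sends colimit decompositions of $Y$ to colimits. It also preserves colimits in $F$.

A \emph{morphism} $(Y,F)\to(Y',F')$ consists of a map $f\colon Y\to Y'$ and a map $F\to f^*F'$. Restriction of sections makes $\Th$ a functor for such morphisms.
\end{construction}

\begin{lemma}\label{lem-induced}
For an orbispace $Y$ there is an equivalence $\Th(Y,F)\simeq\LL p_!F$, natural for morphisms whose underlying map is representable.
\end{lemma}

\begin{proof}
Restricting sections to the representable maps $\BB G\to Y$ gives a natural map
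\[
\map_{\CL(Y)}(F,Z|_Y)\to\map_{\Sp(Y)}(F,p^*\UU Z)\simeq\map(\LL p_!F,Z).
\]
For $Y=\BB G$ both sides are $\map(F,Z_G)$. Both sides send colimits of presheaves on $\Orb$ to limits.
\end{proof}

For any $(Y,F)$, the counit $e\colon RY\to Y$ now induces a map $\LL p_!e^*F\simeq\Th(RY,e^*F)\to\Th(Y,F)$. We write $\kappa\colon p_!e^*F\to\UU\Th(Y,F)$ for its adjoint.

\begin{proposition}\label{prop-kappa}
The map $\kappa$ is an equivalence for every global space $Y$ and every $F\in\Sp(Y)$.
\end{proposition}

\begin{proof}
Suppose first that $F=\one$. By Theorem~\ref{thm-LNP}, applying $\Sigma^\infty_+$ at each group gives a functor $\Sigma^\infty_+\colon\Spc_{gl}\to\Spgl$. Its right adjoint is given by $\Omega^\infty$ at each group. Indeed, the functors $\Omega^\infty$ form a relative right adjoint of $\Sigma^\infty_+$, and they commute with restriction to subgroups. So maps $\Sigma^\infty_+Y\to Z$ form the space $\lim_{\BB G\to Y}\Omega^\infty(Z_G)^G$, which shows that $\Th(Y,\one)\simeq\Sigma^\infty_+Y$. The map $\kappa$ is then the exchange map $\Sigma^\infty_+i^*Y\to\UU\Sigma^\infty_+Y$. It is an equivalence because both suspension spectrum functors are computed one group at a time.

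Next let $Y=\BB G$ and $F=r_!\one$, where $r\colon\BB H\to\BB G$ is the inclusion of a closed subgroup. The morphism $(\BB H,\one)\to(\BB G,r_!\one)$ induces an equivalence on the target of $\kappa$ by Lemma~\ref{lem-induced}. To treat the source, we claim that
\[
R\BB H\to R\BB G\times_{\BB G}\BB H
\]
is an equivalence. The right hand side is representable over $R\BB G$, so it is an orbispace. A representable map from $\BB K$ into it is an arbitrary map $\BB K\to\BB G$ together with a lift to $\BB H$. This proves the claim. By Proposition~\ref{prop-bc}, the morphism also induces an equivalence on the source of $\kappa$. So this case follows from the first.

Source and target of $\kappa$ preserve colimits in $F$, which settles all $F$ over $\BB G$. They also preserve colimits in $Y$, since $i_!$ and $i^*$ do. This finishes the proof.
\end{proof}

\begin{corollary}\label{cor-underlying}
Let $Y$ be an orbispace, $F\in\Sp(Y)$ and $G$ a compact Lie group. Let $T$ be the $G$-space whose $H$-fixed points are the space of representable maps $\BB H\to Y$, respectively of all such maps. Write $e\colon T\hq G\to Y$ and $q\colon T\hq G\to\BB G$ for the canonical maps. Then the map induced by $e$ is adjoint to an equivalence
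\[
q_!e^*F\simeq(p_!F)_G,\qquad\text{respectively}\qquad q_!e^*F\simeq\Th(Y,F)_G .
\]
\end{corollary}

\begin{proof}
The orbispace $T\hq G$ is $\BB G\times_RY$, respectively $\BB G\times_RRY$. Apply Propositions~\ref{prop-bc} and~\ref{prop-kappa}.
\end{proof}

\part{Orbispectra}

In this part we prove the main results. Orbi-CW-complexes and orbifolds have finite isotropy groups unless we say otherwise.

\section{\texorpdfstring{Finite orbispectra}{Finite orbispectra}}\label{sec-finite}

In this section we recall Pardon's categories and construct the comparison functors. We treat the two cases together. In the \emph{representable case}, a map is called \emph{admissible} if it is representable, and we put $Y^F=p_!F\in\Sp(\Rfin)$. In the \emph{global case} all maps are admissible, and we put $Y^F=\Th(Y,F)\in\Spgl$.

A finite orbi-CW-complex is a topological stack obtained by attaching finitely many cells $(D^k,\partial D^k)\times\BB G$, with $G$ finite, along representable maps. We need Pardon's theorem on the existence of enough vector bundles.

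\begin{theorem}[\cite{Par22}]\label{thm-enough}
Every finite orbi-CW-complex or compact orbifold with boundary $X$ has a vector bundle with faithful isotropy representations. Consequently $X$ is a quotient $M/K$ of a compact space by a compact Lie group, and every vector bundle on a subcomplex is a summand of the restriction of a vector bundle on $X$.
\end{theorem}

All stacks below are therefore quotients $M/K$, and we do not distinguish them from their homotopy types $M\hq K$. The homotopy type is functorial for maps of stacks and preserves representability, see~\cite{GH,Juran}. It sends covers by two open subsets to pushouts, since this holds for $K$-spaces.

In the next definition, we replace each subcomplex by an open regular neighbourhood without changing notation. This lets us phrase the conditions of~\cite[\S4]{Par23} in terms of supports.

\begin{definition}\label{def-prestable}
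A \emph{finite orbispectrum} $\bX=(X,A)^{-\xi}$ consists of a finite orbi-CW-pair and a vector bundle on $X$. A \emph{prestable map} from $\bX$ to $\bY=(Y,B)^{-\zeta}$ consists of
\begin{itemize}
\item an open subset $U\subseteq X$ and an admissible map $f\colon U\to Y$;
\item an isometric embedding $\iota\colon f^*\zeta\to\xi|_U$, whose orthogonal complement we call $E$;
\item a section $s$ of $E$,
\end{itemize}
such that the \emph{support} $C=\{x\in U\mid s(x)=0,\ f(x)\notin B\}$ is closed in $X$ and disjoint from $A$. The composite with a second prestable map $(U',g,\iota',t)$ is $(f^{-1}U',\,gf,\,\iota\circ f^*\iota',\,(s,f^*t))$. Prestable maps are taken up to shrinking $U$ around $C$, and up to homotopy.

For a vector bundle $V$ on $X$, let $\bX_V$ be the pair $(D(V),D(V)|_A\cup S(V))$, desuspended by $\xi\oplus V$. The projection and the tautological section define a prestable map $\lambda_V\colon\bX_V\to\bX$. Inverting all the $\lambda_V$ gives the category $\RepO$ in the representable case and $\AllO$ in the global case.
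\end{definition}

We write $\{\bX,\bY\}$ for the morphisms in either category. We use the following facts from~\cite[\S1.4 and \S4]{Par23}.
\begin{itemize}
\item[(P1)] The set $\{\bX,\bY\}$ is the colimit over $V$ of the sets of prestable maps $\bX_V\to\bY$. Suspension is invertible, with inverse $\xi\mapsto\xi\oplus\RR$, so these sets are abelian groups.
\item[(P2)] Every morphism of $\RepO$ extends to a cofibre sequence, that is, a sequence isomorphic to $(A',A)^{-\xi}\to(X,A)^{-\xi}\to(X,A')^{-\xi}$ for subcomplexes $A\subseteq A'\subseteq X$.
\end{itemize}

\begin{construction}\label{con-theta}
Let $X$ be a quotient stack with finite isotropy, $A\subseteq X$ an open subset and $\xi$ a virtual vector bundle. We define $[X,A]^{-\xi}$ as the cofibre of $A^{S^{-\xi}}\to X^{S^{-\xi}}$. These objects have the following properties.
\begin{itemize}
\item[(T1)] They are functorial and homotopy invariant for admissible maps of pairs covered by isomorphisms of bundles.
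\item[(T2)] If $C\subseteq U\subseteq X$ with $C$ closed and $U$ open, then $[U,U\smallsetminus C]^{-\xi}\simeq[X,X\smallsetminus C]^{-\xi}$.
\item[(T3)] For a vector bundle $E$ on $X$ there is an equivalence
\[
\tau_E\colon[E,E|_A\cup(E\smallsetminus0)]^{-\xi-E}\simeq[X,A]^{-\xi}.
\]
It is natural for the maps in (T1) and transitive in $E$.
\end{itemize}
Only (T3) needs comment. For a representable map $r\colon T\to X$, the unit $\one\to r^*r_!\one$ gives a morphism $(T,r^*F)\to(X,F\otimes r_!\one)$. It induces an equivalence of Thom objects by the projection formula and Lemma~\ref{lem-induced}. It is natural under arbitrary base change by Proposition~\ref{prop-bc}. Apply this to $E\smallsetminus0$ and to $E$, over $A$ and over $X$, and note that the cofibre of $\Sigma^\infty_+(E\smallsetminus0)\to\Sigma^\infty_+E$ is $S^E$. Transitivity comes from $S^{E\oplus E'}\simeq S^E\otimes S^{E'}$.

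We put $\Theta\bX=[X,A]^{-\xi}$. To a prestable map $(U,f,\iota,s)$ we assign the composite
\begin{align*}
[X,A]^{-\xi}&\to[X,X\smallsetminus C]^{-\xi}\simeq[U,U\smallsetminus C]^{-f^*\zeta-E}\\
&\xrightarrow{\ s\ }[E,E|_{f^{-1}B}\cup(E\smallsetminus0)]^{-f^*\zeta-E}
\xrightarrow{\ \tau_E\ }[U,f^{-1}B]^{-f^*\zeta}\xrightarrow{\ f\ }[Y,B]^{-\zeta}.
\end{align*}
\end{construction}

\begin{lemma}
This construction defines functors $\Theta\colon\RepO\to\mathrm{h}\,\Sp(\Rfin)$ and $\Theta\colon\AllO\to\mathrm{h}\,\Spgl$. On $\RepO$, the second is the composite of the first with $\LL u_!$.
\end{lemma}

\begin{proof}
The composite is unchanged by shrinking $U$ and by homotopies, by (T1) and (T2). Let $(U',g,\iota',t)$ be a second prestable map, with complement $E'$. By naturality of (T2) and (T3), we can move the map $f$ past the steps defining $\Theta(U',g,\iota',t)$, which replaces them by their pullbacks to $U$. We can then move $\tau_E$ past the pulled back collapse, excision and section. The result is the collapse onto the support of the composite, followed by the section $(s,f^*t)$, by $\tau_{f^*E'}\tau_E=\tau_{E\oplus f^*E'}$ and by $gf$. This is the value of $\Theta$ on the composite.

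So $\Theta$ is a functor on prestable maps. It sends $\lambda_V$ to the equivalence $\tau_V$, and hence factors through the localization. The last claim is Lemma~\ref{lem-induced}.
\end{proof}

\section{Orbispectra as a limit and as global spectra}\label{sec-ff}

In this section we prove that both functors $\Theta$ are fully faithful. We begin with the case of one cell.

\begin{lemma}\label{lem-cell}
Let $G$ be a finite group, $\xi$ a $G$-representation and $\bX=((D^k,\partial D^k)\times\BB G)^{-\xi}$. Then $\Theta\colon\{\bX,\bY\}\to\pi_0\map(\Theta\bX,\Theta\bY)$ is bijective for every $\bY=(Y,B)^{-\zeta}$.
\end{lemma}

\begin{proof}
Write $(Y,B)=(M/K,M_0/K)$ using Theorem~\ref{thm-enough}. Let $\CF$ be the family of closed subgroups of $G\times K$ which meet $1\times K$ trivially. In the representable case we also require that they meet $G\times1$ trivially. Put
\[
T=E\CF\times_KM\qquad\text{and}\qquad T_0=E\CF\times_KM_0 .
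\]
There is a map $e\colon T/G\to Y$ with $e^{-1}B=T_0/G$, and $T^H$ models the space of admissible maps $\BB H\to Y$. By Corollary~\ref{cor-underlying}, the target of $\Theta$ is therefore the group
\[
[S^k\wedge S^{-\xi},(T,T_0)^{-\zeta}]^G
\]
of maps into the equivariant Thom spectrum of $-e^*\zeta$.

We now describe the source. Every vector bundle on $D^k\times\BB G$ comes from a representation. By (P1), a class in $\{\bX,\bY\}$ is thus given by a representation $V$ and a tuple $(U,f,\iota,s)$ with compact support. Here $U\subseteq\RR^k\times V$ is open and invariant, $f\colon U/G\to Y$ is admissible and $\iota$ embeds $f^*\zeta$ into $\xi\oplus V$.

The map $f$ amounts to a $G$-equivariant principal $K$-bundle $P\to U$ and a $G$-invariant $K$-map $P\to M$. It is admissible exactly when the isotropy groups of $P$ lie in $\CF$. So there is an equivariant map $P\to E\CF$, unique up to homotopy. It lifts $f$ through $e$ to a $G$-map $U\to T$ without changing the support. The same applies to homotopies, so we may regard $f$ as a $G$-map $U\to T$.

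For such a tuple, all steps of Construction~\ref{con-theta} except the final map $e$ take place over $\BB G$. They are the images of the same steps in $\Sp_G$ under the left adjoint of evaluation at $G$. By Corollary~\ref{cor-underlying}, $\Theta$ thus sends the tuple to its Pontryagin--Thom collapse $S^k\wedge S^{-\xi}\to(T,T_0)^{-\zeta}$.

It remains to show that this collapse construction is bijective. Write $E\CF$ as the union of its finite subcomplexes. Tuples and homotopies can be shrunk to have relatively compact domain, so both sides commute with this union. We may therefore assume that $T$ is compact. Choose a representation $W$ and a splitting $e^*\zeta\oplus\zeta'\cong T\times W$. The target becomes
\[
\colim_V\,[S^{\RR^k\oplus V\oplus W},\ T^{\xi\oplus V\oplus\zeta'}/T_0^{\xi\oplus V\oplus\zeta'}]^G .
\]
Given a based $G$-map representing an element here, let $U$ be the preimage of the complement of the base point. On $U$ the map consists of a map $f\colon U\to T$ and a section $s$ of $\xi\oplus V\oplus f^*\zeta'$. This bundle is the complement of the standard embedding $f^*\zeta\subseteq W\subseteq\xi\oplus V\oplus W$, so we obtain a tuple. This defines a map $\Psi$ from the target to the source, and the collapse of $\Psi(x)$ is $x$.

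We finish by showing that $\Psi$ is surjective. Stabilize a given tuple by $W$. The embeddings $\iota\colon f^*\zeta\to\xi\oplus V$ and $f^*\zeta\to W$ have orthogonal images. So a rotation carries the first to the second, and it carries the complement and its section along. We may thus assume that $\iota$ is the standard embedding. Now rescale $s$ and retract along the regular neighbourhood $T_0$, so that $(f,s)$ takes the base point as its value outside a compact neighbourhood of the support. It then extends to a based map on the sphere, whose image under $\Psi$ is the given class.
\end{proof}

\begin{lemma}\label{lem-exact}
For subcomplexes $A\subseteq A'\subseteq X$ and any $\bY$, the following sequence is exact:
\[
\{(X,A')^{-\xi},\bY\}\to\{(X,A)^{-\xi},\bY\}\to\{(A',A)^{-\xi},\bY\}.
\]
\end{lemma}

\begin{proof}
The composite is zero, since it produces empty supports. Suppose that a class on $(X,A)$ restricts to zero. A null-homotopy exists after stabilizing by a vector bundle on $A'$. By Theorem~\ref{thm-enough} we may assume that this bundle extends to $X$. After passing to Thom spaces, we therefore have a prestable map on $X$ and a homotopy on $A'\times[0,1]$ from its restriction to the empty map. They glue to a prestable map on the pair
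\[
(X\times0\cup A'\times[0,1],\ A\times[0,1]\cup A'\times1).
\]
This pair is homotopy equivalent to $(X,A')$, and the glued map is the required preimage.
\end{proof}

\begin{proposition}\label{prop-ff}
The functor $\Theta$ is fully faithful in both cases.
\end{proposition}

\begin{proof}
Fix $\bY$. We prove that $\Theta$ is bijective on $\{\bX,\bY\}$ by induction on the number of cells of $X$ outside $A$. For one cell, the characteristic map is an isomorphism by excision, and Lemma~\ref{lem-cell} applies.

In general choose $A\subsetneq A'\subsetneq X$. The Puppe sequence of this triple consists of inclusions of pairs, up to homotopy equivalence and excision. It extends in both directions because suspension is invertible. Lemma~\ref{lem-exact} therefore gives a long exact sequence. The functor $\Theta$ commutes with suspension and sends the Puppe sequence to a cofibre sequence, so it induces a map of long exact sequences. We conclude by the five lemma.
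\end{proof}

We can now prove the first two main results. Let $\Sp(\Rfin)^f$ be the smallest stable full subcategory of $\Sp(\Rfin)$ which contains $j_!\one$ for all $j\colon\BB G\to\Rfin$ representable.

\begin{theorem}\label{thm-limit}
The functor $\Theta$ is an equivalence $\RepO\simeq\mathrm{h}\,\Sp(\Rfin)^f$ which preserves cofibre sequences. In particular $\RepO$ is triangulated. Furthermore
\[
\Ind(\Sp(\Rfin)^f)\simeq\Sp(\Rfin)\simeq\lim_{G\in\Orb_{\fin}^{\op}}\Sp_G .
\]
\end{theorem}

\begin{proof}
Every $\Theta\bX$ is built from finitely many objects $j_!S^{k-\xi}$. The $G$-spectrum $S^{-\xi}$ is built from finitely many shifts of orbits, because it is dual to a finite $G$-complex and orbits of finite groups are self-dual. So $\Theta$ lands in $\Sp(\Rfin)^f$.

Conversely, the essential image contains the objects $j_!\one$ and is closed under shifts. By Proposition~\ref{prop-ff} and (P2) it is closed under cofibres. It is therefore all of $\Sp(\Rfin)^f$. The last claim follows from Corollary~\ref{cor-generators} and Example~\ref{ex-bases}.
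\end{proof}

\begin{theorem}\label{thm-global}
The functor $\Theta\colon\AllO\to\mathrm{h}\,\Spgl$ is fully faithful. Its essential image does not contain the cofibre of the map $\Sigma^\infty_+\BB C_4\to\Sigma^\infty_+\BB C_2$ induced by the surjection $C_4\to C_2$.
\end{theorem}

\begin{proof}
The first claim is Proposition~\ref{prop-ff}. For the second, let $\bY=(Y,B)^{-\zeta}$. By Corollary~\ref{cor-underlying}, the geometric fixed points $\Phi^G\Theta\bY$ are the Thom spectrum of $-\zeta^G$ over the pair $(Y(G),B(G))$. By (O1), the pair for $C_2$ is a union of components of the pair for $C_4$, and the fixed bundles agree there. So $\Phi^{C_2}\Theta\bY$ is a retract of $\Phi^{C_4}\Theta\bY$.

Let $Z$ be the cofibre in the statement. Then $\pi_0\Phi^GZ$ is the cokernel of
\[
\mathbb{Z}[\Hom(G,C_4)]\to\mathbb{Z}[\Hom(G,C_2)].
\]
This is $\mathbb{Z}$ for $G=C_2$ and zero for $G=C_4$. So $Z$ is not of the form $\Theta\bY$.
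\end{proof}

Definition~\ref{def-prestable} makes sense for compact Lie isotropy as well, but it then gives the wrong morphisms. The following example is of the kind considered in~\cite{LO,DHLPS}.

\begin{example}\label{ex-gerbe}
Let $\mathbb{T}$ be the circle group and let $X$ be the $\BB\mathbb{T}$-bundle over $S^3$ classified by a generator $\delta\in H^3(S^3;\mathbb{Z})$. The weight $n$ part of a complex vector bundle on $X$ is an $n\delta$-twisted bundle of finite rank. Since $\delta$ has infinite order, it vanishes for $n\neq0$. So all vector bundles on $X$ come from $S^3$. The colimit in (P1) for maps from $\Sigma^{-2}X$ to the point is therefore the second stable cohomotopy group of $S^3$, which is $\mathbb{Z}/2$.

On the other hand, $X$ has one $0$-cell and one $3$-cell, both with isotropy $\mathbb{T}$. As the equivariant sphere spectrum is connective, $\pi_0\map(\Sigma^{-2}\Sigma^\infty_+X,\one)\cong\pi_1^{\mathbb{T}}(\mathbb{S})$ in $\Spgl$. This group is infinite by the tom Dieck splitting.
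\end{example}

\section{Duality for parametrized spectra}\label{sec-duality}

In this section $\CB$ is any orbispace, with compact Lie isotropy groups. We construct a duality on the compact objects of $\Sp(\CB)$. All products are formed in global spaces.

\begin{definition}
For $X,Y\in\Sp(\CB)$ we put $X\boxtimes Y=\pr_1^*X\otimes\pr_2^*Y$. The diagonal $\Delta$ of $\CB$ is representable by (O1), and we put $\omega_\CB=\Delta_!\one\in\Sp(\CB\times\CB)$. We define
\[
DX=\pr_{2*}\hom(\pr_1^*X,\omega_\CB),\qquad\text{so that}\qquad\map(Y,DX)\simeq\map(X\boxtimes Y,\omega_\CB).
\]
A pairing $X\boxtimes Y\to\omega_\CB$ is \emph{perfect} if its adjoint $Y\to DX$ is an equivalence. The object $\omega_\CB$ is invariant under exchanging the factors, so pairings can be transposed. Transposing the tautological pairing gives a natural map $\eta\colon X\to DDX$.
\end{definition}

\begin{example}
For $\CB=R$, the value of $\omega_R$ on $\BB K\times\BB G$ is $\Sigma^\infty_+E\CF$. Here $\CF$ is the family of subgroups of $K\times G$ on which both projections are injective.
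\end{example}

To compute $D$ we put the Adams isomorphism in parametrized form. Let $K$ be a compact Lie group with adjoint representation $\Ad$, and let $d\colon\BB K\to\BB K\times\BB K$ be the diagonal. The Wirthm\"uller isomorphism~\cite[II.6]{LMS} gives $d_!\one\simeq d_*S^{\Ad}$. The identity of $S^{\Ad}$ is then adjoint to a map
\[
c\colon\pr_2^*S^{\Ad}\to d_!\one .
\]
This is the Pontryagin--Thom collapse for the $(K\times K)$-manifold $K$.

\begin{construction}\label{con-adams}
Let $q\colon T\to\CB$ be representable and let $e\colon T\to\BB K$ be any map. Write $\pi$ for projections away from a factor $\BB K$. The graph $\gamma=(e,\id)\colon T\to\BB K\times T$ is a base change of $d$. Hence $t=(e,q)=(\id\times q)\gamma$ is representable, and $c$ pulls back to a map $\pi^*e^*S^{\Ad}\to\gamma_!\one$. For $F\in\Sp(T)$, Proposition~\ref{prop-bc} gives a map
\[
\pi^*q_!(F\otimes e^*S^{\Ad})\simeq(\id\times q)_!\pi^*(F\otimes e^*S^{\Ad})\to(\id\times q)_!(\pi^*F\otimes\gamma_!\one)\simeq t_!F .
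\]
We write $a\colon q_!(F\otimes e^*S^{\Ad})\to\pi_*t_!F$ for its adjoint.
\end{construction}

\begin{lemma}\label{lem-adams}
The map $a$ is an equivalence.
\end{lemma}

\begin{proof}
The functor $\pi_*$ commutes with base change along representable maps $\BB G\to\CB$, as one sees by passing to left adjoints and using Proposition~\ref{prop-bc}. So does the rest of the construction. We may therefore assume that $\CB=\BB G$.

Now $\pi_*\colon\Sp_{K\times G}\to\Sp_G$ is the $K$-fixed point functor, which preserves colimits. Hence it suffices to treat the generators $F=r_!\one$, for $r\colon T'\to T$ representable. By base change and the projection formula, the map $a$ for $r_!\one$ is the map $a$ for the unit object over $T'$. So we may assume that $F=\one$.

Write $T=M\hq(K\times G)$. Since $q$ is representable, $K$ acts freely on $M$. The map $a$ is then
\[
\Sigma^\infty(M_+\wedge_KS^{\Ad})\to(\Sigma^\infty M_+)^K ,
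\]
adjoint to the dimension-shifting transfer defined by $c$. This is an equivalence by the Adams isomorphism~\cite[Theorem II.7.1]{LMS}.
\end{proof}

Let $j\colon\BB K\to\CB$ be representable. By Proposition~\ref{prop-bc} we have $j_!F\boxtimes j_!F'\simeq(j\times j)_!(F\boxtimes F')$. A map $F\otimes F'\to S^{\Ad}$ of $K$-spectra is adjoint to a map $F\boxtimes F'\to d_*S^{\Ad}\simeq d_!\one$. It thus gives a pairing
\[
j_!F\boxtimes j_!F'\to(j\times j)_!d_!\one\simeq\Delta_!j_!\one\to\omega_\CB .
\]
For $F$ compact, we write $\epsilon_F$ for the pairing obtained from $F'=F^\vee\otimes S^{\Ad}$ and the evaluation map.

\begin{theorem}\label{thm-duality}
Let $\CB$ be an orbispace.
\begin{itemize}
\item[(a)] For every representable $j\colon\BB K\to\CB$ and every compact $F\in\Sp_K$, the pairing $\epsilon_F$ is perfect. So there is an equivalence $D(j_!F)\simeq j_!(F^\vee\otimes S^{\Ad})$, natural in $F$.
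\item[(b)] The functor $D$ preserves compact objects, and $\eta\colon X\to DDX$ is an equivalence for compact $X$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $t=(\id,j)\colon\BB K\to\BB K\times\CB$. This is the base change of $\Delta$ along $j\times\id$, so $(j\times\id)^*\omega_\CB\simeq t_!\one$. For $Y\in\Sp(\CB)$, Proposition~\ref{prop-bc} and the dualizability of $F$ give
\[
\map(j_!F\boxtimes Y,\omega_\CB)\simeq\map(F\boxtimes Y,t_!\one)\simeq\map(\pi^*Y,t_!F^\vee)\simeq\map(Y,\pi_*t_!F^\vee).
\]
Hence $D(j_!F)\simeq\pi_*t_!F^\vee$. Lemma~\ref{lem-adams}, with $q=j$ and $e=\id$, shows that
\[
a\colon j_!(F^\vee\otimes S^{\Ad})\to D(j_!F)
\]
is an equivalence. By Construction~\ref{con-adams}, the pairing adjoint to $a$ is induced by the composite
\[
(F\boxtimes F^\vee)\otimes\pr_2^*S^{\Ad}\xrightarrow{\ c\ }(F\boxtimes F^\vee)\otimes d_!\one\simeq d_!(F\otimes F^\vee)\to d_!\one .
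\]
The Wirthm\"uller isomorphism is compatible with the projection formulas, so this composite is adjoint to evaluation. The pairing is therefore $\epsilon_F$, which proves (a).

The objects $j_!F$ generate the compact objects as a thick subcategory by Corollary~\ref{cor-generators}. As $D$ is exact, (a) shows that it preserves compact objects, and it suffices to check $\eta$ on $j_!F$. For this we must show that the transpose of $\epsilon_F$ is perfect.

Exchanging the factors of $K\times K$ fixes the diagonal subgroup and acts by $-1$ on its normal representation $\Ad$. The Wirthm\"uller isomorphism is natural for this symmetry. So the transpose of $\epsilon_F$ is the pairing associated with
\[
F'\otimes F\to S^{\Ad}\xrightarrow{\ S^{-\id}\ }S^{\Ad},\qquad F'=F^\vee\otimes S^{\Ad}.
\]
This map identifies $F$ with $(F')^\vee\otimes S^{\Ad}$, and under this identification the transpose is $\epsilon_{F'}$. It is perfect by (a).
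\end{proof}

\begin{corollary}\label{cor-selfdual}
There is a symmetric pairing $\langle-,-\rangle\colon\Sp(\CB)\times\Sp(\CB)\to\Sp$ which preserves colimits in each variable and satisfies $\langle X,Y\rangle\simeq\map(DX,Y)$ for compact $X$. It induces an equivalence
\[
\Sp(\CB)\simeq\Fun^{L}(\Sp(\CB),\Sp).
\]
In particular this applies to proper $\Gamma$-spectra for any Lie group $\Gamma$. There $D$ sends $\Sigma^\infty_+\Gamma/K$ to $\Gamma_+\wedge_KS^{\Ad}$ for each compact subgroup $K$.
\end{corollary}

\begin{proof}
On compact objects we have $\map(DX,Y)\simeq\map(DX\boxtimes DY,\omega_\CB)$, which is symmetric. We extend this pairing by filtered colimits. A compactly generated stable $\infty$-category consists of the exact functors from the opposite of its compact objects to $\Sp$. Composition with $D$ identifies these with the exact functors on the compact objects, that is, with colimit preserving functors on $\Sp(\CB)$. For the last claim use Example~\ref{ex-bases}.
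\end{proof}

\section{Comparison with Pardon's involution}\label{sec-comparison}

In this section we show that our duality recovers that of~\cite[Theorem 1.3]{Par23}. Pardon's involution is defined by two rules. Let $M$ be a compact orbifold whose boundary is the union of two codimension zero pieces $A$ and $A'$, meeting along their common boundary.
\begin{itemize}
\item[(D1)] The dual of $(M,A)^{-\xi}$ is $(M,A')^{\xi-TM}$.
\item[(D2)] The dual of a smooth embedding of such pairs is the Pontryagin--Thom collapse.
\end{itemize}

\begin{construction}
Let $h\colon N\to N'$ be a smooth representable map of compact quotient stacks. Embedding $N$ into a vector bundle over $N'$ and collapsing onto a tubular neighbourhood gives a map $\one\to h_!S^{h^*TN'-TN}$ in $\Sp(N')$. As in the equivariant case, it does not depend on the embedding and is compatible with composition.

We apply this to the diagonal $M\to M\times M$. As usual in Atiyah duality, we first push one copy of $M$ outwards along $A$ and the other along $A'$, so that the collapse is trivial on $A\times M\cup M\times A'$. Pushing forward to $R\times R$ gives a pairing
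\[
\epsilon_M\colon[M,A]^{-\xi}\boxtimes[M,A']^{\xi-TM}\to\Delta_!p_!\one\to\omega_R .
\]
Here we regard Thom objects as lying in $\Sp(R)$ by means of $u_!$. The pairing does not depend on a presentation of $M$ as a quotient.
\end{construction}

\begin{theorem}\label{thm-comparison}
The pairings $\epsilon_M$ are perfect, and they identify the dual of an embedding with its collapse map. Hence the equivalence of Theorem~\ref{thm-limit} carries Pardon's involution to the functor $D$ for $\CB=\Rfin$.
\end{theorem}

\begin{proof}
Use Theorem~\ref{thm-enough} to write $(M,A,A')=(\tilde M,\tilde A,\tilde A')/K$ for a compact $K$-manifold $\tilde M$, and let $j\colon\BB K\to R$ be the representable map. Consider the compact $K$-spectra
\[
F=(\tilde M,\tilde A)^{-\xi}\qquad\text{and}\qquad F''=(\tilde M,\tilde A')^{\xi-T\tilde M}.
\]
Since $TM=T\tilde M-\Ad$, we have $[M,A]^{-\xi}\simeq j_!F$ and $[M,A']^{\xi-TM}\simeq j_!(F''\otimes S^{\Ad})$. The diagonal of $M$ factors as
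\[
M\to M\times_{\BB K}M\to M\times M .
\]
The first map is the quotient of the diagonal of $\tilde M$. Its collapse gives the pairing $F\otimes F''\to\one$, which exhibits $F''$ as $F^\vee$ by equivariant Atiyah duality~\cite[III.5]{LMS}. The second map is a base change of $d$, so its collapse is the pullback of $c$. As collapse maps compose, $\epsilon_M$ is the pairing $\epsilon_F$. It is perfect by Theorem~\ref{thm-duality}(a).

Given an embedding of pairs, choose a presentation of the target and restrict it to the source. Under equivariant Atiyah duality, the dual of the resulting embedding of $K$-manifolds is its collapse map. The equivalence in Theorem~\ref{thm-duality}(a) is natural in $F$, which gives the second claim. The same naturality shows that the pairings are compatible with the Thom isomorphisms $\tau_E$. So $D$ obeys (D1) and (D2) in $\Sp(R)$.

Finally, $u$ is a monomorphism, so $(u\times u)^*\omega_R\simeq\omega_{\Rfin}$. This gives
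\[
\map(u_!X\boxtimes u_!Y,\omega_R)\simeq\map(X\boxtimes Y,\omega_{\Rfin}).
\]
Since $u_!$ is fully faithful, the pairings $\epsilon_M$ are also perfect over $\Rfin$.
\end{proof}

We end with an application to bordism. Let $\bX=(X,A)^{-\xi}$ and $\bY=(Y,B)^{-\zeta}$. Consider compact derived orbifolds with boundary $C$, with maps $f\colon C\to X$ and $g\colon C\to Y$ such that $\partial C\subseteq f^{-1}A\cup g^{-1}B$, and with a stable isomorphism $TC\cong f^*\xi+g^*\zeta$. By~\cite[Theorem 1.7]{Par23}, the bordism group of those with $f$ and $g$ representable is the group of morphisms $D\bX\to\bY$ in $\RepO$. An interpretation of the group with $f$ and $g$ both arbitrary is left open there. Write $\bX^\sharp=u^*\UU\Theta\bX\in\Sp(\Rfin)$, where $\Theta\bX$ is the global spectrum of Theorem~\ref{thm-global}.

\begin{corollary}\label{cor-bordism}
The bordism group in which $f$ and $g$ are both arbitrary is isomorphic to $\pi_0\langle\bX^\sharp,\bY^\sharp\rangle$.
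\end{corollary}

\begin{proof}
Arbitrary maps from an orbifold to $X$ are the same as representable maps to $RX\times_R\Rfin$, and similarly for $A$, $Y$ and $B$. Write the resulting pairs as unions of finite subcomplexes, and let $\bX_m$ and $\bY_n$ be the corresponding finite orbispectra. By compactness, the group in question is the colimit of the bordism groups with representable maps to $\bX_m$ and $\bY_n$. By Pardon's theorem together with Theorems~\ref{thm-limit} and~\ref{thm-comparison}, these groups are $\pi_0\langle\Theta\bX_m,\Theta\bY_n\rangle$. Proposition~\ref{prop-kappa} gives $\colim_m\Theta\bX_m\simeq\bX^\sharp$ and $\colim_n\Theta\bY_n\simeq\bY^\sharp$, and the pairing preserves colimits.
\end{proof}

\end{document}
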